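\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\osc}{osc}

\title{Limit theorems for random walks on buildings and\\ Kac-Moody groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
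We establish a rate of escape theorem and a central limit theorem for irreducible isotropic random walks on the chambers of any infinite thick regular building, whatever its Coxeter type and its automorphism group. The central limit theorem holds exactly when the steps have a finite second moment, the variance is positive, and a third moment gives the Berry-Esseen rate $n^{-1/2}$. The speed and the variance depend analytically on the step distribution. These results extend theorems of Gilch, M\"uller and Parkinson for walks of bounded range on Fuchsian buildings, and they cover bi-invariant walks on all Kac-Moody groups over finite fields with infinite Weyl group. The proofs rest on a spectral gap for the retracted walk, obtained from a refinement of cone types and from the Chen-Hu bound on the number of folds in a Hecke algebra product.

\medskip
\noindent\textsc{Keywords:} random walk, limit theorems, building, Kac-Moody group, Hecke algebra, cone type

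\noindent\textsc{2020 Mathematics Subject Classification:} 60G50, 60F05, 60B15, 20E42, 20F55, 51E24
\end{abstract}

\section{Introduction}

For sums of i.i.d.\ real random variables, a first moment gives the law of large numbers, a second moment is necessary and sufficient for Gaussian fluctuations of order $\sqrt n$, and a third moment bounds the error in the Gaussian approximation by $O(n^{-1/2})$. Since the work of Furstenberg and Kesten~\cite{FK}, much effort has gone into finding out how much of this survives for the distance travelled by a random walk on a noncommutative group or on a graph.

In negative curvature, Sawyer and Steger~\cite{ST} treated free groups, and Ha\"{\i}ssinsky, Mathieu and M\"uller~\cite{HMM} treated surface groups by renewal theory. Benoist and Quint~\cite{BQhyp} reached the second moment condition for hyperbolic groups, and Gou\"ezel~\cite{Gou} showed that on these groups the speed is analytic on measures with a fixed finite support. Central limit theorems are now known for acylindrically hyperbolic groups (Mathieu and Sisto~\cite{MS}) and for actions with contracting isometries (Choi~\cite{Choi}, Le~Bars~\cite{LB}). Each of these results needs a group that drives the walk.

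For linear groups we refer to Le~Page~\cite{LP} and Benoist and Quint~\cite{BQlin}, and to~\cite{CSXZ} for recent Berry-Esseen bounds. On affine buildings, Lindlbauer and Voit~\cite{LV}, Cartwright and Woess~\cite{CW} and Parkinson~\cite{P2} proved limit theorems for isotropic walks on special vertices, where the transition operators commute. They do not commute for walks on chambers. Here there is a local limit theorem in type $\tilde A_2$~\cite{PS}, and the law of large numbers, central limit theorem and local limit theorem for chambers of general affine buildings are posed as Problem~(2) in \cite[\S3.5]{P3}.

The work closest to ours is that of Gilch, M\"uller and Parkinson~\cite{GMP}. They prove a rate of escape theorem and a central limit theorem for isotropic walks of bounded range on thick regular Fuchsian buildings, with no group action assumed. Their renewal argument uses the planarity and hyperbolicity of the apartments, and a case by case study of the automaton of cone types. In this paper we remove the restrictions on the type and on the range, and we sharpen the conclusions.

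We briefly fix the setting; the definitions are recalled in Sections~\ref{sec:buildings} and~\ref{sec:walks}. A building of type $(W,S)$ is a set $\Delta$ of chambers with a Weyl distance $\delta:\Delta\times\Delta\to W$, and $d(x,y)=\ell(\delta(x,y))$ is its gallery metric. A random walk $(X_n)_{n\ge0}$ on $\Delta$ is \emph{isotropic} if its transition probability $p(x,y)$ is a function of $\delta(x,y)$. We start it at a chamber $o$ and write
\[
p_w=\PP[\delta(o,X_1)=w],\qquad m_k=\sum_{w\in W}p_w\,\ell(w)^k,\qquad \xi_n=d(X_{n-1},X_n).
\]
The step lengths $\xi_n$ are i.i.d. In the four theorems below, \emph{$(W,S)$ is any Coxeter system with $S$ finite and $W$ infinite, $(\Delta,\delta)$ is a thick regular building of type $(W,S)$, and $(X_n)_{n\geq0}$ is an irreducible isotropic random walk on $\Delta$.}

\begin{thm}\label{thm:LLN}
If $m_1<\infty$ then there is a number $0<v<\infty$ such that
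\[
\frac1n\,d(o,X_n)\xrightarrow{\ a.s.\ }v,\qquad\text{and}\qquad nv\le \EE[d(o,X_n)]\le nv+C_W\quad\text{for all $n$},
\]
where $C_W$ depends only on $(W,S)$. If $m_1=\infty$ then $d(o,X_n)/n\to\infty$ almost surely.
\end{thm}

\begin{thm}\label{thm:CLT}
\leavevmode
\begin{enumerate}
\item If $m_2<\infty$ then
\[
\frac{d(o,X_n)-nv}{\sqrt n}\xrightarrow{\ \mathcal D\ }\cN(0,\sigma^2),\qquad\text{where}\qquad \sigma^2\ge v^2\sup_{k\ge1}k\,p^{(k)}(o,o)>0 .
\]
Moreover, the processes $t\mapsto(d(o,X_{\lfloor nt\rfloor})-ntv)/(\sigma\sqrt n)$ converge in law to standard Brownian motion.
\item If $m_3<\infty$ then there is a constant $C$ such that for all $n\ge1$,
\[
\sup_{a\in\mathbb R}\left|\PP\left[\frac{d(o,X_n)-nv}{\sigma\sqrt n}\le a\right]-\frac1{\sqrt{2\pi}}\int_{-\infty}^ae^{-t^2/2}\,dt\right|\le\frac C{\sqrt n}.
\]
\item If $m_2=\infty$ then there is no real sequence $(a_n)$ for which $(d(o,X_n)-a_n)/\sqrt n$ is tight.
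\end{enumerate}
\end{thm}

The order $n^{-1/2}$ is best possible because $d(o,X_n)$ is an integer. Formulae for $v$ and $\sigma^2$ are given in~\eqref{eq:formulae}. The next theorem has no moment hypothesis, and it describes the fluctuations when $m_2=\infty$.

\begin{thm}\label{thm:compare}
There are finite constants $\kappa\geq 0$ and $C$ such that
\[
\EE\Big[\big(d(o,X_n)-(\xi_1+\dots+\xi_n)+n\kappa\big)^2\Big]\le Cn\qquad\text{for all $n$}.
\]
\end{thm}

Thus if $b_n/\sqrt n\to\infty$, then $(d(o,X_n)+n\kappa-a_n)/b_n$ converges in law if and only if $(\xi_1+\dots+\xi_n-a_n)/b_n$ does, and the limits agree. In particular $d(o,X_n)$ obeys a stable limit theorem whenever $\xi_1$ is in the domain of attraction of a stable law.

Let $\cM_k$ be the Banach space of complex families $(p_w)_{w\in W}$ with norm $\sum_w|p_w|(1+\ell(w))^k$.

\begin{thm}\label{thm:analytic}
Every irreducible step distribution in $\cM_1$ has a neighbourhood in $\cM_1$ carrying a holomorphic function that equals the speed $v$ at all irreducible step distributions of the neighbourhood. The same is true of $\sigma^2$, with $\cM_2$ in place of $\cM_1$.
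\end{thm}

Theorems~\ref{thm:LLN} and~\ref{thm:CLT} contain the limit theorems of~\cite{GMP}, although our formulae for $v$ and $\sigma^2$ take a different form. For the gallery distance they answer the first two parts of Problem~(2) of~\cite{P3}; local limit theorems are not addressed here. To our knowledge parts~2 and~3 of Theorem~\ref{thm:CLT}, and Theorems~\ref{thm:compare} and~\ref{thm:analytic}, are new even for Fuchsian buildings. Neither thickness nor irreducibility can simply be dropped. The simple random walk on an affine Coxeter complex has speed zero, and in type $\tilde A_1$ the walk with $p_{st}=1$ has $d(o,X_n)=2n$.

For groups the theorems read as follows.

\begin{cor}\label{cor:groups}
Let $G$ be a Kac-Moody group over a finite field with infinite Weyl group, or more generally a group with a $BN$-pair of finite rank such that $W$ is infinite and each $BsB/B$ is finite. Let $\varphi\ge0$ be a $B$-bi-invariant function with $\sum_{gB\in G/B}\varphi(g)=1$, whose support generates $G$ as a semigroup. Then Theorems~\ref{thm:LLN}--\ref{thm:analytic} apply to the walk on $G/B$ with $p(gB,g'B)=\varphi(g^{-1}g')$.
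\end{cor}

Our method uses thickness in place of hyperbolicity. Whenever a random minimal gallery could move towards $o$, it has probability at least $1/2$ of failing to do so, and its retraction then folds. Chen and Hu~\cite{CH}, in proving that Lusztig's $\mathbf a$-function is bounded (see \cite[\S13]{Lus}), showed that the number of folds is bounded in terms of $(W,S)$ alone. It follows that the length lost in one jump has an exponential tail, uniformly in the starting point and in the size of the jump. This is a strong form of the deviation inequalities from which Mathieu and Sisto~\cite{MS} derive central limit theorems on groups. We combine it with a refinement of cone types to prove a spectral gap for the retracted walk of~\cite{GMP}. The limit theorems then follow from Gordin's martingale method~\cite{Gor} and the perturbation method of Nagaev, Guivarc'h and Le~Page (see~\cite{HH}). Gou\"ezel~\cite{Gou} applies the latter method on the Busemann boundary of a hyperbolic group, and our function space is an analogue of the H\"older spaces used there.

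The paper is arranged as follows. Section~\ref{sec:buildings} recalls Coxeter groups and buildings and proves the tail estimate. Section~\ref{sec:cones} develops the refined cone types. Section~\ref{sec:walks} treats isotropic walks and their retractions. There we also show that the spectral radius is always less than~$1$, as anticipated in \cite[\S4.4]{GMP}. Section~\ref{sec:gap} contains the spectral gap and the proofs of the main theorems. Appendix~\ref{app:folds} gives a short complete proof of the Chen-Hu bound.

\section{Coxeter groups and buildings}\label{sec:buildings}

\subsection{Coxeter systems}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and $W$ infinite, and $\ell$ is its length function. Our references are \cite{BB,Hum}. We call a product $w_1\cdots w_k$ \emph{reduced} if its length is $\ell(w_1)+\dots+\ell(w_k)$. For $s\in S$ we write $ws>w$ if $ws$ is reduced, and $ws<w$ otherwise.

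Let $V$ be the geometric representation, with basis $(\alpha_s)_{s\in S}$ and invariant form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$. Let $\Phi$ and $\Phi^+$ be the sets of roots and of positive roots. The \emph{inversion set}
\[
\Phi(w)=\{\beta\in\Phi^+\mid w\beta\notin\Phi^+\}
\]
has $\ell(w)$ elements, and it contains $\alpha_s$ exactly when $ws<w$. We have
\begin{equation}\label{eq:inv}
\Phi(uw)=\Phi(w)\sqcup w^{-1}\Phi(u)\qquad\text{if $uw$ is reduced}.
\end{equation}
Conversely, if $\Phi(w)\subseteq\Phi(z)$ then $z$ is a reduced product $uw$ (see \cite[Proposition~3.1.3]{BB}).

The \emph{Demazure product} is the associative product $*$ on $W$, with identity $1$, for which $w*s$ is the longer of $w$ and $ws$, and $s*w$ is the longer of $w$ and $sw$ (take $a_s=1$ and $b_s=0$ in \cite[\S7.1]{Hum}). Multiplying one letter at a time, on either side, gives
\begin{equation}\label{eq:dem}
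u*w=uw'=u'w,\quad\text{with both products reduced, $\ell(u')\le\ell(u)$ and $\ell(w')\le\ell(w)$}.
\end{equation}

\subsection{Buildings}

Let $(\Delta,\delta)$ be a building of type $(W,S)$ in the sense of \cite[Chapter~5]{AB}, and put $\Delta_w(x)=\{y\in\Delta\mid\delta(x,y)=w\}$. We assume that it is \emph{thick and regular}: for each $s\in S$ the number $q_s=|\Delta_s(x)|$ is finite, independent of $x$, and at least~$2$. We need two standard properties (see \cite[\S\S5.1--5.3]{AB}).
\begin{itemize}
\item[(B1)] Let $\delta(x,y)=u$ and $s\in S$. If $us>u$ then $\delta(x,z)=us$ for all $z\in\Delta_s(y)$. If $us<u$ then $\delta(x,z)=us$ for exactly one $z\in\Delta_s(y)$, and $\delta(x,z)=u$ for the others.
\item[(B2)] Let $(s_1,\dots,s_k)$ be a reduced word for $w$. Taking endpoints is a bijection from the galleries of type $(s_1,\dots,s_k)$ starting at $y$ onto $\Delta_w(y)$.
\end{itemize}
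In particular $q_w=|\Delta_w(y)|=q_{s_1}\cdots q_{s_k}$.

\subsection{Folded paths}

\begin{defn}
Let $(s_1,\dots,s_k)$ be a reduced word. A \emph{folded path} of this type is a sequence $u_0,\dots,u_k$ in $W$ in which each step is of one of three kinds:
\begin{itemize}
\item an \emph{ascent}, where $u_{i-1}s_i>u_{i-1}$ and $u_i=u_{i-1}s_i$;
\item a \emph{drop}, where $u_{i-1}s_i<u_{i-1}$ and $u_i=u_{i-1}s_i$;
\item a \emph{fold}, where $u_{i-1}s_i<u_{i-1}$ and $u_i=u_{i-1}$.
\end{itemize}
Drops and folds are called \emph{descents}. The \emph{defect} of the path is $D=\ell(u_0)+k-\ell(u_k)$, which is the number of folds plus twice the number of drops.
\end{defn}

The following theorem is proved in Appendix~\ref{app:folds}.

\begin{thm}[Chen and Hu {\cite[\S1.2]{CH}}]\label{thm:folds}
There is an integer $N$, depending only on $(W,S)$, such that no folded path has more than $N$ folds.
\end{thm}

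Given $u\in W$ and a reduced word $(s_1,\dots,s_k)$ for $w$, toss independent coins $\varepsilon_1,\dots,\varepsilon_k\in\{0,1\}$ with $\PP[\varepsilon_i=1]=1-q_{s_i}^{-1}$. Starting from $u_0=u$, build a folded path by making a descent at step $i$ a fold if $\varepsilon_i=1$ and a drop if $\varepsilon_i=0$. This is the usual stochastic reading of Hecke algebra multiplication (see for example~\cite{Buf}). We denote the random endpoint by $u\circ w$ and the defect by $D(u,w)$. If every coin equals $1$ then $u\circ w=u*w$. By (B1) and (B2),
\begin{equation}\label{eq:law}
\text{if $\delta(x,y)=u$ and $z$ is uniform on $\Delta_w(y)$, then $\delta(x,z)$ has the law of $u\circ w$.}
\end{equation}
So this law does not depend on the choice of reduced word.

For the rest of the paper we fix $\theta=9/10$.

\begin{prop}\label{prop:tail}
There is a constant $C_0\ge1$, depending only on $(W,S)$, such that
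\[
\PP[D(u,w)\ge j]\le C_0\,\theta^{3j}\qquad\text{for all $u,w\in W$ and all $j\ge0$}.
\]
\end{prop}

\begin{proof}
If $D(u,w)\ge j$ then the path has at least $n=\lceil j/2\rceil$ descents. Record the set $J\subseteq\{1,\dots,n\}$ of those among the first $n$ descents that are folds. Given the earlier steps, a descent is a drop with probability at most $1/2$. Hence a given set $J$ occurs with probability at most $2^{|J|-n}$. By Theorem~\ref{thm:folds} only sets with $|J|\le N$ occur, and there are at most $(n+1)^N$ of these. Thus $\PP[D(u,w)\ge j]\le(n+1)^N2^{N-n}$, and the result follows because $2^{-1/2}<\theta^3$.
\end{proof}

Put $C_1=20\,C_0$. Summing the tail bound gives, for all $u,w\in W$,
\begin{equation}\label{eq:C1}
\EE[D(u,w)]\le C_1\qquad\text{and}\qquad\EE[\theta^{-D(u,w)}]\le C_1 .
\end{equation}

\section{Refined cone types}\label{sec:cones}

\subsection{Levels of agreement}

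For $u,a\in W$ let $c(u,a)=\frac12(\ell(u)+\ell(a)-\ell(ua))$, a nonnegative integer. Expanding both sides shows that
\begin{equation}\label{eq:cocycle}
c(uw,a)=c(u,wa)+c(w,a)-c(u,w).
\end{equation}
The \emph{cone type} of $u$ is $T(u)=\{a\in W\mid c(u,a)=0\}$. There are only finitely many cone types, by Brink and Howlett \cite[Theorem~2.8]{BH}. We may therefore fix an element $\g\in W$ whose cone type is minimal under inclusion. Note that $\g\ne1$, since $T(s)\subsetneq W=T(1)$. If $u\g$ is reduced then \eqref{eq:cocycle} gives $T(u\g)\subseteq T(\g)$, and so
\begin{equation}\label{eq:sync}
T(u\g)=T(\g)\qquad\text{whenever $u\g$ is reduced}.
\end{equation}

\begin{defn}
The \emph{level of agreement} of $u,u'\in W$ is
\[
r(u,u')=\inf\big\{\min\{c(u,a),c(u',a)\}\ \big|\ a\in W,\ c(u,a)\ne c(u',a)\big\}\in\{0,1,\dots,\infty\}.
\]
\end{defn}

\begin{lemma}\label{lem:level}
Let $u,u',w\in W$.
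\begin{enumerate}
\item If $r(u,u')\ge1$ then $T(u)=T(u')$.
\item If $c(u,w)=c(u',w)=k$ then $r(uw,u'w)\ge r(u,u')-k$.
\item If $u\g$ and $u'\g$ are reduced then $r(u\g,u'\g)\ge r(u,u')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 is immediate from the definition. For part~2, suppose that $c(uw,a)\ne c(u'w,a)$. By \eqref{eq:cocycle} we have $c(u,wa)\ne c(u',wa)$, so both of these numbers are at least $r(u,u')$. Using \eqref{eq:cocycle} again,
\[
\min\{c(uw,a),c(u'w,a)\}\ge r(u,u')+c(w,a)-k .
\]
This proves part~2. In part~3 we have $w=\g$ and $k=0$. One of the numbers $c(u\g,a)$ and $c(u'\g,a)$ is nonzero, so $a\notin T(\g)$ by~\eqref{eq:sync}. Thus $c(\g,a)\ge1$, and the same inequality completes the proof.
\end{proof}

A \emph{block} of a word is a string of consecutive letters that forms a reduced word for $\g$. Let $\gamma(w)$ be the largest number of disjoint blocks in a reduced word for $w$. Clearly $\gamma(w)\le\ell(w)$. From now on $u\circ w$ is constructed from a fixed reduced word for $w$ with $\gamma(w)$ disjoint blocks.

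\begin{lemma}\label{lem:couple}
Construct $u\circ w$ and $u'\circ w$ from the same coins, and let $D$ and $D'$ be the two defects.
\begin{enumerate}
\item If $D<r(u,u')$ then $D'=D$ and $r(u\circ w,u'\circ w)\ge r(u,u')+\gamma(w)-2D$.
\item $r(u*w,u'*w)\ge\gamma(w)$.
\item $\gamma(u\circ w)\ge\gamma(u)+\gamma(w)-D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(u_i)$ and $(u_i')$ be the two paths, and let $K_i\le D$ be the number of descents among the first $i$ steps of $(u_i)$. We show by induction that the first $i$ steps of the two paths are of the same kinds, and that $r(u_i,u_i')\ge r(u,u')-K_i$. If this holds for $i$ then $r(u_i,u_i')\ge1$. By Lemma~\ref{lem:level}.1 the next step is an ascent for both paths or for neither, and since the coin is shared it is of the same kind for both. The level is unchanged at a fold. By Lemma~\ref{lem:level}.2 it does not decrease at an ascent, and it decreases by at most one at a drop. This completes the induction, and it gives $D'=D$.

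The drops cost at most $D$ levels in total. At least $\gamma(w)-D$ of the blocks contain no descent, and across each of these the level increases by at least one, by Lemma~\ref{lem:level}.3. The inequality follows.

2. By \eqref{eq:dem} there are reduced products $u*w=aw$ and $u'*w=a'w$. Starting from $a$ and $a'$, multiply by the letters of $w$ in turn. By Lemma~\ref{lem:level} the level never decreases, and it increases across each block.

3. Concatenate the chosen words for $u$ and $w$. By the exchange condition, a reduced word for $u\circ w$ is obtained from this word by deleting one letter for each fold and two letters for each drop. Each of these $D$ deletions destroys at most one block.
\end{proof}

\subsection{Joining two elements}

\begin{prop}\label{prop:join}
Suppose that $W$ has no finite irreducible factor. Then for all $a,b\in W$ there is $u\in W$ such that $aub$ is reduced. In particular, $\gamma$ is unbounded.
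\end{prop}

\begin{proof}
First we check that every orbit of $W$ on $\Phi$ is infinite. Let $W_I$ be the irreducible factor containing a given generator $s$. If $\alpha_t$ lies in the span of $W_I\alpha_s$ and $m_{tt'}\geq3$, then so does $\alpha_{t'}$, because $t'\alpha_t-\alpha_t$ is a nonzero multiple of it. Hence $W_I\alpha_s$ spans the geometric representation of $W_I$, which is faithful. Since $W_I$ is infinite, so is the orbit.

Consider the finite sets of roots
\[
\Psi_a=\bigcup_{\ell(a')\le\ell(a)}a'^{-1}a\,\Phi(a)\qquad\text{and}\qquad\Psi_b=\bigcup_{\ell(b')\le\ell(b)}b'\,\Phi(b).
\]
The elements of $W$ that send one given root to another form either the empty set or a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma~\cite{Neu}, no group is a finite union of such cosets. So there is $w\in W$ with $w\Psi_b\cap\Psi_a=\emptyset$.

Let $z=a*w*b$. By \eqref{eq:dem} and associativity, $z$ can be written as a reduced product $ay$, as a reduced product $y'b$, and as $a'wb'$ with $\ell(a')\le\ell(a)$ and $\ell(b')\le\ell(b)$. By \eqref{eq:inv},
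\[
\Phi(b)\subseteq\Phi(z)=\Phi(y)\sqcup y^{-1}\Phi(a).
\]
Since $y=a^{-1}a'wb'$, the choice of $w$ gives $y\Phi(b)\cap\Phi(a)=\emptyset$. Therefore $\Phi(b)\subseteq\Phi(y)$, so $y$ is a reduced product $ub$, and $aub$ is reduced.

Taking $b=\g$ gives $\gamma(au\g)\ge\gamma(a)+1$, which proves the last claim.
\end{proof}

\section{Isotropic random walks on regular buildings}\label{sec:walks}

\subsection{The retracted walk}

Let $P_w$ be the operator that averages a bounded function on $\Delta$ over the spheres $\Delta_w(x)$. An isotropic walk has $p(x,y)=p_w/q_w$ when $\delta(x,y)=w$, so its transition operator is $P=\sum_wp_wP_w$. By \cite[Theorem~3.4]{P1}, the product $P_uP_s$ equals $P_{us}$ if $us>u$, and it equals $q_s^{-1}P_{us}+(1-q_s^{-1})P_u$ otherwise. Hence $P^k=\sum_wp^{(k)}_wP_w$ for a probability distribution $p^{(k)}$ on $W$, and $p^{(k)}_1=p^{(k)}(o,o)$. The walk is \emph{irreducible} if for each $w$ there is $k\geq1$ with $p_w^{(k)}>0$, and we assume this from now on.

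As in~\cite{GMP}, the \emph{retracted walk} is $\oX_n=\delta(o,X_n)$. Thus $d(o,X_n)=\ell(\oX_n)$. Let $\cF_n=\sigma(X_0,\dots,X_n)$. The next lemma holds for any starting chamber; elsewhere $X_0=o$ unless we say otherwise.

\begin{lemma}\label{lem:retract}
The element $\delta(X_n,X_{n+k})$ is independent of $\cF_n$ and has law $p^{(k)}$. Given $\cF_n$, and given that $\delta(X_n,X_{n+k})=w$, the element $\oX_{n+k}$ has the law of $\oX_n\circ w$.
\end{lemma}

\begin{proof}
Given $\cF_n$, the chamber $X_{n+k}$ is obtained by choosing $w$ according to $p^{(k)}$ and then choosing a uniform element of $\Delta_w(X_n)$. Now apply~\eqref{eq:law}.
\end{proof}

So $(\oX_n)$ is a Markov chain on $W$, and its transition operator $\oP$ satisfies
\begin{equation}\label{eq:Pbar}
\oP^kf(u)=\sum_{w\in W}p_w^{(k)}\,\EE[f(u\circ w)].
\end{equation}
The $\xi_n$ are i.i.d., and putting $D_n=\ell(\oX_{n-1})+\xi_n-\ell(\oX_n)\geq0$ we obtain from Proposition~\ref{prop:tail} that
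\begin{equation}\label{eq:decomp}
d(o,X_n)=\sum_{i=1}^n\xi_i-\sum_{i=1}^nD_i,\qquad \PP[D_n\ge j\mid\cF_{n-1}]\le C_0\theta^{3j}.
\end{equation}

\subsection{Finite factors}\label{sec:finite}

Write $W=W'\times W''$, where $W''$ is the product of the finite irreducible factors, and let $p'$ be the image of $p$ in $W'$. In a folded path, a letter from $W''$ does not change the $W'$-component, and the effect of a letter from $W'$ depends only on that component. By Lemma~\ref{lem:retract}, the $W'$-components of the pairs $(\oX_n,\delta(X_{n-1},X_n))$ therefore have the joint law of the corresponding pairs for the walk with step distribution $p'$ on a residue of type $W'$. That residue is a thick regular building, and that walk is irreducible.

Passing to $W'$-components changes $d(o,X_n)$ and $\xi_n$ by bounded amounts, and it does not decrease the return probabilities. Also $p\mapsto p'$ is a bounded linear map on each $\cM_k$. So Theorems~\ref{thm:LLN}, \ref{thm:CLT} and~\ref{thm:analytic} and Corollary~\ref{cor:radius} below pass from $W'$ to $W$, with the same $v$ and $\sigma^2$. Theorem~\ref{thm:compare} passes as well, because the $W''$-parts of the $\xi_n$ are bounded and i.i.d.; their mean is added to $\kappa$. \emph{We therefore assume until the end of Section~\ref{sec:gap} that $W$ has no finite irreducible factor.}

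\subsection{The spectral radius}

\begin{prop}\label{prop:blocks}
The numbers $\epsilon_n=\EE[\theta^{\gamma(\oX_n)}]=\sum_wp_w^{(n)}\theta^{\gamma(w)}$ tend to $0$.
\end{prop}

\begin{proof}
Fix $w\in W$ and $k\ge1$ with $p^{(k)}_w>0$. Let $\tau$ be the least $j\ge1$ with $\delta(X_{(j-1)k},X_{jk})=w$. By Lemma~\ref{lem:retract} it is almost surely finite. By Lemma~\ref{lem:couple}.3 and \eqref{eq:C1}, we have $\EE[\theta^{\gamma(a\circ b)}]\le C_1\theta^{\gamma(a)+\gamma(b)}$ for all $a,b\in W$. Let $jk\le n$. Applying this bound with Lemma~\ref{lem:retract}, first between times $jk$ and $n$ and then between times $(j-1)k$ and $jk$, gives
\[
\EE[\theta^{\gamma(\oX_n)};\,\tau=j]\le C_1\,\EE[\theta^{\gamma(\oX_{jk})};\,\tau=j]\le C_1^2\,\theta^{\gamma(w)}\,\PP[\tau=j].
\]
Hence $\epsilon_n\le C_1^2\theta^{\gamma(w)}+\PP[\tau>n/k]$, and so $\limsup\epsilon_n\le C_1^2\theta^{\gamma(w)}$. By Proposition~\ref{prop:join} the right hand side can be made arbitrarily small.
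\end{proof}

\begin{cor}\label{cor:radius}
The sequence $\EE[\theta^{d(o,X_n)}]$ decays exponentially. In particular, the spectral radius $\limsup_np^{(n)}(o,o)^{1/n}$ is less than $1$.
\end{cor}

\begin{proof}
Let $a_n=C_1\EE[\theta^{d(o,X_n)}]$. Lemma~\ref{lem:retract} and \eqref{eq:C1} give $a_{n+k}\le a_na_k$. Since $\gamma\le\ell$ we have $a_n\le C_1\epsilon_n$, so $a_n<1$ for some $n$.
\end{proof}

\subsection{Walks induced by groups}

In the setting of Corollary~\ref{cor:groups}, the set $G/B$ is a thick regular building in which $\delta(gB,g'B)=w$ means $g^{-1}g'\in BwB$ (see \cite[Theorem~6.56]{AB}, and~\cite{Tits} for Kac-Moody groups). The walk is isotropic because $\varphi$ is constant on double cosets. It is irreducible because $p^{(n)}(B,gB)>0$ whenever $g$ is a product of $n$ elements of the support of $\varphi$. The corollary is thus a special case of the theorems.

\section{The spectral gap and the limit theorems}\label{sec:gap}

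\subsection{The proofs of Theorems~\ref{thm:LLN}--\ref{thm:analytic}}

For $f:W\to\mathbb C$ let $[f]$ be the least $K\in[0,\infty]$ such that
\[
|f(u)-f(u')|\le K\theta^{r(u,u')}\qquad\text{for all $u,u'\in W$}.
\]
Put $\osc f=\sup_{u,u'}|f(u)-f(u')|$, so that $\osc f\le[f]$. The functions with $[f]<\infty$ form a Banach space $\cB$ with norm $\|f\|=\|f\|_\infty+[f]$. It contains the constant function $\one$ and is closed under products. For $w\in W$ and $j\ge0$ define
\[
Q_{w,j}f(u)=\EE[f(u\circ w);\,D(u,w)=j].
\]
Neither $\cB$ nor the operators $Q_{w,j}$ depend on $p$. The main result of this section is the following.

\begin{thm}\label{thm:gap}
\leavevmode
\begin{enumerate}
\item For all $w\in W$, $j\ge0$ and $f\in\cB$ we have
\[
\|Q_{w,j}f\|_\infty\le C_0\theta^j\|f\|_\infty\qquad\text{and}\qquad[Q_{w,j}f]\le C_0\theta^j\big(\theta^{\gamma(w)}[f]+2\|f\|_\infty\big).
\]
In particular $\|Q_{w,j}\|\le3C_0\theta^j$, uniformly in $w$.
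\item There are a bounded linear functional $\nu$ on $\cB$ and constants $C<\infty$ and $0<\omega<1$ such that
\[
\|\oP^nf-\nu(f)\one\|\le C\omega^n\|f\|\qquad\text{for all $f\in\cB$ and $n\ge0$}.
\]
\end{enumerate}
\end{thm}

We prove the two parts in Sections~\ref{sec:gap1} and~\ref{sec:gap2}, after deducing the limit theorems from them.

Part~2 implies that $\nu(\one)=1$ and $\nu\oP=\nu$. It also shows that $Rf=\sum_{n\ge0}(\oP^nf-\nu(f)\one)$ defines a bounded operator on $\cB$, with
\begin{equation}\label{eq:poisson}
(I-\oP)Rf=f-\nu(f)\one\qquad\text{and}\qquad\nu(Rf)=0 .
\end{equation}
By part~1, if $m_k<\infty$ then
\begin{equation}\label{eq:Ak}
A_k=\sum_{w,j}p_w\,(\ell(w)-j)^k\,Q_{w,j}
\end{equation}
is a bounded operator on $\cB$. It satisfies $A_kf(u)=\EE[(\ell(\oX_1)-\ell(u))^kf(\oX_1)\mid\oX_0=u]$, and $A_0=\oP$. We shall see that the speed and the variance are
\begin{equation}\label{eq:formulae}
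v=\nu(A_1\one)\qquad\text{and}\qquad\sigma^2=\nu(A_2\one+2A_1h)-v^2,\qquad\text{where }h=RA_1\one .
\end{equation}
(If $W$ has finite factors, these formulae are to be applied to the walk $p'$ of Section~\ref{sec:finite}.)

\begin{lemma}\label{lem:mart}
Let $(Y_n)_{n\geq1}$ be a real sequence adapted to $(\cF_n)$, with $\sup_n\EE[Y_n^2]<\infty$ and $\EE[Y_n\mid\cF_{n-1}]=f(\oX_{n-1})$ for some real $f\in\cB$. Then $\Sigma_n=Y_1+\dots+Y_n-n\nu(f)$ satisfies $\EE[\Sigma_n^2]=O(n)$, and $\Sigma_n/n\to0$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, $\Sigma_n+Rf(\oX_n)$ is a martingale. Its increments are bounded in $L^2$, so both claims hold for it. They hold for $\Sigma_n$ because $Rf$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:LLN} and~\ref{thm:compare}]
With no moment assumption, the function $f=\sum_{w,j}p_w\,j\,Q_{w,j}\one$ lies in $\cB$, and $\EE[D_n\mid\cF_{n-1}]=f(\oX_{n-1})$. Put $\kappa=\nu(f)\geq0$. By \eqref{eq:decomp}, Lemma~\ref{lem:mart} applies to $Y_n=D_n$. This proves Theorem~\ref{thm:compare}. Together with the strong law for $(\xi_n)$, it shows that $d(o,X_n)/n\to m_1-\kappa$ almost surely, also when $m_1=\infty$.

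Suppose that $m_1<\infty$. Then $A_1\one=m_1\one-f$, so the limit is $v=\nu(A_1\one)$. Let $e_n=\EE[d(o,X_n)]$. Theorem~\ref{thm:compare} gives $e_n/n\to v$, while Lemma~\ref{lem:retract} and \eqref{eq:C1} give
\[
e_n+e_k-C_1\le e_{n+k}\le e_n+e_k .
\]
Hence $k(e_n-C_1)\le e_{nk}\le ke_n$. Dividing by $k$ and letting $k\to\infty$ yields $e_n-C_1\le nv\le e_n$. Finally $e_n\to\infty$, by Corollary~\ref{cor:radius} and Jensen's inequality, and so $v>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
1. By \eqref{eq:poisson} we have $A_1\one+\oP h=v\one+h$. Therefore
\[
M_n=d(o,X_n)-nv+h(\oX_n)-h(1)
\]
is a martingale with $M_0=0$. Its increments $\eta_n$ satisfy $|\eta_n|\le\xi_n+v+2\|h\|_\infty$, so the $\eta_n^2$ are uniformly integrable. We have $\EE[\eta_n^2\mid\cF_{n-1}]=F(\oX_{n-1})$, where
\[
F=A_2\one+2A_1h+\oP(h^2)-(v\one+h)^2\in\cB .
\]
Since $\nu\oP=\nu$ and $\nu(h)=0$, the number $\nu(F)$ equals $\sigma^2$ as defined in~\eqref{eq:formulae}. Applying Lemma~\ref{lem:mart} to $Y_n=F(\oX_{n-1})$ gives
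\begin{equation}\label{eq:bracket}
\frac1n\sum_{i=1}^n\EE[\eta_i^2\mid\cF_{i-1}]\xrightarrow{\ a.s.\ }\sigma^2\qquad\text{and}\qquad\frac1n\EE[M_n^2]\longrightarrow\sigma^2 .
\end{equation}

Fix $k\ge1$. The event $X_{i+k}=X_i$ has probability $p^{(k)}(o,o)$, and on it $M_{i+k}-M_i=-kv$. By orthogonality of martingale increments, $\EE[M_{nk}^2]\ge nk^2v^2p^{(k)}(o,o)$. Hence $\sigma^2\ge kv^2p^{(k)}(o,o)$. By irreducibility this is positive for some $k$.

Uniform integrability gives the Lindeberg condition $n^{-1}\sum_{i\le n}\EE[\eta_i^2;\,|\eta_i|>a\sqrt n]\to0$ for every $a>0$. The martingale invariance principle \cite[Theorem~3.2]{Hel} states that, under this condition and the first limit in~\eqref{eq:bracket}, the processes $M_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converge in law to standard Brownian motion. Since $h$ is bounded, part~1 follows.

\smallskip
2. For $t\in\mathbb R$ let
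\[
L_t=\sum_{w,j}p_w\,e^{it(\ell(w)-j)}\,Q_{w,j}.
\]
By Theorem~\ref{thm:gap}.1 and the assumption $m_3<\infty$, the map $t\mapsto L_t$ is $C^3$ in operator norm, and its $k$th derivative at $0$ is $i^kA_k$. By the Markov property, $\phi_n(t)=\EE[e^{it\,d(o,X_n)}]$ equals $(L_t^n\one)(1)$.

By Theorem~\ref{thm:gap}.2, the spectrum of $L_0=\oP$ consists of the simple eigenvalue $1$ and a subset of the disc $|z|\le\omega$. Fix $\omega_1\in(\omega,1)$, and a circle $\Gamma$ around $1$ whose closed interior does not meet the disc $|z|\le\omega_1$. For $|t|\le t_0$, with $t_0$ small, the resolvent $(z-L_t)^{-1}$ is $C^3$ in $t$, uniformly for $z\in\Gamma$ and for $|z|=\omega_1$. The spectrum of $L_t$ then consists of a simple eigenvalue $\lambda(t)$ inside $\Gamma$ and a subset of $|z|<\omega_1$. Both $\lambda(t)$ and its spectral projection $\Pi_t$ are $C^3$, and
\[
L_t^n\one=\lambda(t)^n\,\Pi_t\one+\frac1{2\pi i}\oint_{|z|=\omega_1}z^n(z-L_t)^{-1}\one\,dz .
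\]
At $t=0$ we have $\Pi_0\one=\one$ and the integral vanishes. Therefore, uniformly in $n$ and $|t|\le t_0$,
\begin{equation}\label{eq:phi}
\phi_n(t)=\lambda(t)^n\big(1+O(|t|)\big)+O(|t|\,\omega_1^n).
\end{equation}

Let $f_t=\Pi_t\one/\nu(\Pi_t\one)$, so that $L_tf_t=\lambda(t)f_t$, $\nu(f_t)=1$ and $f_0=\one$. Differentiating $\lambda(t)=\nu(L_tf_t)$ at $0$ gives $\lambda'(0)=iv$. Differentiating the eigenvalue equation then gives $(I-\oP)f_0'=i(A_1\one-v\one)$. As $\nu(f_0')=0$, this forces $f_0'=ih$. A second differentiation gives $\lambda''(0)=-\nu(A_2\one+2A_1h)$. Thus
\[
\log\lambda(t)=ivt-\tfrac12\sigma^2t^2+O(|t|^3).
\]
Since $\sigma>0$, we may decrease $t_0$ so that the error term has modulus at most $\sigma^2t^2/4$. Using \eqref{eq:phi} and the inequality $|e^z-1|\le|z|e^{|z|}$, we find for $0<|t|\le t_0$ that
\[
\frac{\big|e^{-itnv}\phi_n(t)-e^{-n\sigma^2t^2/2}\big|}{|t|}\le C(1+nt^2)\,e^{-n\sigma^2t^2/4}+C\omega_1^n .
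\]
The integral of the right hand side over $[-t_0,t_0]$ is $O(n^{-1/2})$. By Esseen's smoothing inequality \cite[Chapter~V, Theorem~2]{Pet}, the uniform distance between the distribution functions of $d(o,X_n)-nv$ and $\cN(0,n\sigma^2)$ is at most an absolute constant times the sum of this integral and $1/(t_0\sigma\sqrt n)$. This proves part~2.

\smallskip
3. Suppose that $(d(o,X_n)-a_n)/\sqrt n$ is tight. By Theorem~\ref{thm:compare}, so is $(\xi_1+\dots+\xi_n-n\kappa-a_n)/\sqrt n$. The characteristic functions of a tight sequence are equicontinuous at $0$. So, writing $\psi(t)=|\EE[e^{it\xi_1}]|^2=\EE[\cos t(\xi_1-\xi_2)]$, there is $t>0$ with $\psi(t/\sqrt n)^n\ge1/2$ for all $n$. Then $n(1-\psi(t/\sqrt n))\le\log2$, and Fatou's lemma gives $t^2\,\EE[(\xi_1-\xi_2)^2]\le2\log2$. Hence $m_2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $k\in\{1,2\}$. By Theorem~\ref{thm:gap}.1, formula~\eqref{eq:Ak} defines bounded linear maps $p\mapsto A_0(p),\dots,A_k(p)$ from $\cM_k$ to the bounded operators on $\cB$. Fix an irreducible step distribution $p^0\in\cM_k$, and choose the circle $\Gamma$ for it as in the previous proof. For $p$ near $p^0$ in $\cM_k$,
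\[
\Pi(p)=\frac1{2\pi i}\oint_\Gamma(z-A_0(p))^{-1}\,dz
\]
is a projection of rank one that depends holomorphically on $p$. The operator $I-A_0(p)+\Pi(p)$ is invertible at $p^0$, and hence near $p^0$. So $R(p)=(I-A_0(p)+\Pi(p))^{-1}(I-\Pi(p))$ is holomorphic too.

Now let $p$ be an irreducible step distribution in this neighbourhood. Then $1$ is the eigenvalue of $A_0(p)$ inside $\Gamma$, and Theorem~\ref{thm:gap}.2 for $p$ shows that $\nu(f)=(\Pi(p)f)(1)$. By \eqref{eq:poisson} we have $R=R(p)$. Substituting these expressions into~\eqref{eq:formulae} gives the required holomorphic functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}.1}\label{sec:gap1}

Proposition~\ref{prop:tail} gives $\|Q_{w,j}f\|_\infty\le C_0\theta^{3j}\|f\|_\infty$, which implies the first inequality. For the second, let $u,u'\in W$ and put $r=r(u,u')$. If $j\ge r$ then
\[
|Q_{w,j}f(u)-Q_{w,j}f(u')|\le2C_0\theta^{3j}\|f\|_\infty\le2C_0\theta^j\|f\|_\infty\,\theta^r .
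\]
If $j<r$, construct $u\circ w$ and $u'\circ w$ from the same coins. By Lemma~\ref{lem:couple}.1, applied also with $u$ and $u'$ interchanged, the events $D(u,w)=j$ and $D(u',w)=j$ coincide. On this event the endpoints have level of agreement at least $r+\gamma(w)-2j$. Therefore
\[
|Q_{w,j}f(u)-Q_{w,j}f(u')|\le C_0\theta^{3j}\,[f]\,\theta^{r+\gamma(w)-2j}=C_0\theta^j\theta^{\gamma(w)}[f]\,\theta^r .
\]
The two cases together give the second inequality. \qed

\subsection{Proof of Theorem~\ref{thm:gap}.2}\label{sec:gap2}

We prove one estimate for $[\,\cdot\,]$ and one for $\osc$, and combine them in a single seminorm, in the manner of Hairer and Mattingly~\cite{HM}.

By \eqref{eq:Pbar} we have $\oP^n=\sum_{w,j}p_w^{(n)}Q_{w,j}$. Apply part~1 to $f-f(1)\one$, whose supremum norm is at most $\osc f$, and sum over $w$ and $j$. With $\epsilon_n$ as in Proposition~\ref{prop:blocks}, this gives
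\begin{equation}\label{eq:LY}
[\oP^nf]\le C_1\epsilon_n[f]+C_1\osc f .
\end{equation}

By Proposition~\ref{prop:join} we can choose $w$ with $C_1\theta^{\gamma(w)}\le1/2$, and by irreducibility we can choose $k$ with $p_w^{(k)}>0$. Let $\zeta\in(0,1)$ be $p_w^{(k)}$ times the probability that all the coins for $w$ equal $1$. By \eqref{eq:Pbar}, for every $u$ the value $\oP^kf(u)$ is the sum of $\zeta f(u*w)$ and $1-\zeta$ times an average of values of $f$. Lemma~\ref{lem:couple}.2 now gives
\[
\osc\oP^kf\le\zeta\theta^{\gamma(w)}[f]+(1-\zeta)\osc f .
\]
Replace $f$ by $\oP^nf$, and use \eqref{eq:LY} together with $\osc\oP^nf\le\osc f$. We obtain
\begin{equation}\label{eq:doeblin}
\osc\oP^{k+n}f\le\epsilon_n[f]+(1-\zeta/2)\osc f .
\end{equation}

Put $b=\zeta/(4C_1)$ and $|f|_*=\osc f+b[f]$. This seminorm is equivalent to $[\,\cdot\,]$. By \eqref{eq:LY} and \eqref{eq:doeblin},
\[
|\oP^{k+n}f|_*\le(1-\zeta/4)\osc f+(\epsilon_n+\epsilon_{k+n})[f].
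\]
By Proposition~\ref{prop:blocks} we can fix $n$ with $\epsilon_n+\epsilon_{k+n}\le(1-\zeta/4)b$, and then $|\oP^{k+n}f|_*\le(1-\zeta/4)|f|_*$. The powers of $\oP$ are uniformly bounded for $[\,\cdot\,]$ by~\eqref{eq:LY}. So there are $C<\infty$ and $0<\omega<1$ such that
\[
\osc\oP^mf\le[\oP^mf]\le C\omega^m[f]\qquad\text{for all $m\ge0$}.
\]

For $m'\ge m$, each value of $\oP^{m'}f$ is an average of values of $\oP^mf$. Hence $\oP^mf$ converges uniformly to a constant $\nu(f)$, and $\|\oP^mf-\nu(f)\one\|_\infty\le\osc\oP^mf$. The functional $\nu$ is linear with $|\nu(f)|\le\|f\|_\infty$, and the theorem follows. \qed

\appendix
\section{Antichains of roots and the proof of Theorem~\ref{thm:folds}}\label{app:folds}

The theorem is due to Chen and Hu~\cite{CH}, and so is the strategy of the proof: each fold adds one wall to a family of pairwise intersecting walls, and such families have bounded size. We carry this out with roots and dominance, which shortens the argument.

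\subsection{Preliminaries}

For $\beta,\mu\in\Phi^+$ write $\mu\preceq\beta$ if every inversion set that contains $\beta$ also contains $\mu$. This is the \emph{dominance} relation. We use the following facts.
\begin{itemize}
\item[(R1)] A root that is a nonnegative combination of elements of $\Phi(w)$ belongs to $\Phi(w)$. This is clear from the definition.
\item[(R2)] If $\beta,\mu\in\Phi(w)$ then $\langle\beta,\mu\rangle>-1$. Otherwise infinitely many roots would be nonnegative combinations of $\beta$ and $\mu$ \cite[Proposition~4.5.4]{BB}, contradicting (R1).
\item[(R3)] Dominance is a partial order, and two positive roots $\beta,\mu$ are comparable if and only if $\langle\beta,\mu\rangle\ge1$ \cite[Lemmas~2.2 and~2.3]{BH}.
\item[(R4)] The set $E=\{\langle\beta,\mu\rangle\mid\beta,\mu\in\Phi\}\cap(-1,1)$ is finite \cite[Proposition~4.5.5]{BB}.
\end{itemize}

A bound of the following kind goes back to Niblo and Reeves~\cite{NR}. The proof below is the usual polynomial argument for sets of vectors with few inner products.

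\begin{lemma}\label{lem:width}
An antichain contained in an inversion set has at most $N=\binom{|S|+|E|}{|E|}$ elements.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_n$ be its elements. By (R2) and (R3), $\langle\beta_i,\beta_j\rangle\in E$ for $i\ne j$, while $\langle\beta_i,\beta_i\rangle=1$. The polynomial $F_i(x)=\prod_{e\in E}(\langle\beta_i,x\rangle-e)$ on $V$ is therefore nonzero at $\beta_i$ and zero at the other $\beta_j$. So the $F_i$ are linearly independent. They lie in the space of polynomials of degree at most $|E|$, which has dimension $N$.
\end{proof}

\subsection{The effect of a fold}

\begin{lemma}\label{lem:fold}
Let $a,b\in W$ and $s\in S$, with $as<a$ and $bs>b$. If $\Phi(a)\cap\Phi(b)$ contains an antichain $\cA$, then $\Phi(a)\cap\Phi(bs)$ contains an antichain with $|\cA|+1$ elements.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_s$. Then $\alpha\in\Phi(a)$, $\alpha\notin\Phi(b)$ and $\Phi(bs)=\{\alpha\}\sqcup s\Phi(b)$. In particular $s\cA\subseteq\Phi(bs)$, and $s\cA$ is an antichain by~(R3). Split $\cA$ into
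\[
\cA_+=\{\beta\in\cA\mid\langle\beta,\alpha\rangle\ge0\}\qquad\text{and}\qquad\cA_-=\{\mu\in\cA\mid\langle\mu,\alpha\rangle<0\}.
\]
Each element of $\cA$ is now either \emph{kept}, or \emph{reflected} (replaced by its image under $s$), by the following rule.
\begin{itemize}
\item A root $\beta\in\cA_+$ is reflected if $\beta\preceq s\mu$ for some $\mu\in\cA_-$, and is kept otherwise.
\item A root $\mu\in\cA_-$ is kept if $s\mu\prec\beta$ (strictly) for some $\beta\in\cA_+$, and is reflected otherwise.
\end{itemize}

We first check that the resulting roots lie in $\Phi(a)\cap\Phi(bs)$. As $\cA\subseteq\Phi(a)$ and $s\cA\subseteq\Phi(bs)$, it suffices to show that kept roots lie in $\Phi(bs)$ and that the images of reflected roots lie in $\Phi(a)$.
\begin{itemize}
\item If $\beta\in\cA_+$ is kept, then $\beta=s\beta+2\langle\beta,\alpha\rangle\alpha\in\Phi(bs)$ by (R1).
\item If $\mu\in\cA_-$ is reflected, then $s\mu=\mu-2\langle\mu,\alpha\rangle\alpha\in\Phi(a)$ by (R1).
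\item If $\beta\in\cA_+$ is reflected, then $\beta\preceq s\mu$ with $s\mu\in\Phi(as)$. So $\beta\in\Phi(as)$, and $s\beta\in\Phi(a)$.
\item If $\mu\in\cA_-$ is kept, then $s\mu\prec\beta$ with $\beta\in\Phi(b)$. So $s\mu\in\Phi(b)$, and $\mu\in\Phi(bs)$.
\end{itemize}

Next we show that the roots resulting from two distinct elements $\beta,\mu\in\cA$ have inner product less than $1$. By (R3) they are then distinct and incomparable. If both elements are kept, or both are reflected, the inner product is $\langle\beta,\mu\rangle<1$. Otherwise it is
\[
\langle\beta,s\mu\rangle=\langle\beta,\mu\rangle-2\langle\beta,\alpha\rangle\langle\mu,\alpha\rangle .
\]
This is less than $1$ if both lie in $\cA_+$ or both lie in $\cA_-$. So suppose that $\beta\in\cA_+$ and $\mu\in\cA_-$, that exactly one of them is reflected, and that $\langle\beta,s\mu\rangle\ge1$. By (R3) there are two cases.
\begin{itemize}
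\item If $\beta\preceq s\mu$ then $\beta$ is reflected, so $\mu$ is kept. Thus $\beta\preceq s\mu\prec\beta'$ for some $\beta'\in\cA_+$, which is impossible because $\cA$ is an antichain.
\item If $s\mu\prec\beta$ then $\mu$ is kept, so $\beta$ is reflected. Thus $s\mu\prec\beta\preceq s\mu'$ for some $\mu'\in\cA_-$, which is impossible because $s\cA$ is an antichain.
\end{itemize}

Finally we adjoin $\alpha$, which lies in $\Phi(a)\cap\Phi(bs)$. For $\beta\in\cA$, apply (R2) to $\beta,\alpha\in\Phi(a)$ and to $s\beta,\alpha\in\Phi(bs)$. This gives $|\langle\beta,\alpha\rangle|<1$. So $\alpha$ is incomparable with both $\beta$ and $s\beta$, and we have an antichain of size $|\cA|+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:folds}}

Let $u_0,\dots,u_k$ be a folded path of reduced type $(s_1,\dots,s_k)$, and put $b_i=s_1\cdots s_i$. We claim that $\Phi(u_i)\cap\Phi(b_i)$ contains an antichain whose size is the number of folds among the first $i$ steps. For $i=0$ take the empty set. Let $\cA$ be such an antichain for $i-1$. If step $i$ is a fold, apply Lemma~\ref{lem:fold} with $a=u_{i-1}$, $b=b_{i-1}$ and $s=s_i$. Otherwise $u_i=u_{i-1}s_i$. Since $\alpha_{s_i}\notin\Phi(b_{i-1})$, the set $s_i\cA$ consists of positive roots. It therefore lies in $\Phi(u_i)\cap\Phi(b_i)$, and it is an antichain by~(R3). This proves the claim, and Lemma~\ref{lem:width} shows that the path has at most $N$ folds. \qed

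\end{document}
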